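\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\kc}{\mathbf{H}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
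\newcommand{\nth}{^{(n)}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal rates and rare types in the large-sample limit of the jump chain and number of mutations of the Kingman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kingman coalescent with finitely many alleles, conditioned on the types in a large sample. Favero and Hult proved that the scaled block counts approach a line and the mutation counts approach Poisson processes, provided that every type has a positive limiting frequency and that a fixed fraction of the lineages remains. We lift both restrictions and obtain optimal rates. For a positive mutation matrix, the mutations that occur while more than $m$ lineages remain are within total variation distance $O(\log^2 m/m)$ of an explicit urn, uniformly over all samples of all sizes. This order is attained whenever mutation is genuinely parent dependent; otherwise the order is $1/m$. For an arbitrary irreducible matrix, we give a sharp error bound for the Poisson approximation, a Brownian bridge limit for the block counts, and a necessary and sufficient condition for the limiting frequencies and counts of the types to determine the weak limit.
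\end{abstract}

\section{Introduction}

The genealogy of a sample from a large neutral population is described by the Kingman coalescent \cite{K}. Likelihood methods explore this genealogy backwards in time, conditionally on the observed types \cite{GT,SD,DG}. The conditional process is a Markov chain, but its transition probabilities are explicit only under parent independent mutation (PIM). This motivates the search for explicit approximations when the sample is large.

Favero and Hult \cite{FH22} found the pointwise limits of these transition probabilities. In \cite{FH} they proved, by a change of measure from the PIM case, that the scaled block counts converge to a line and the mutation counts to Poisson processes. Favero and Koskela \cite{FK} extended this theorem to cost functionals arising in importance sampling. These results give no rate. They stop while a fixed fraction of the $n$ lineages is still present, and so see only $O(1)$ of the roughly $\theta\log n$ mutations. Their proofs also require every type to have a positive limiting frequency.

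Rare types have been studied separately. Wakeley, Fan, Koch and Sunyaev \cite{WFKS} showed that the number of mutations behind a bounded number of copies of an allele is asymptotically distributed as the number of alleles in the Ewens sampling formula. Fan and Wakeley \cite{FW} treated the number and timing of these mutations for two alleles under selection. The Bernoulli probabilities in our urn are the ones in those papers, and they are classical for the Ewens formula \cite{ABT}.

This paper strengthens the theorem of \cite{FH} in three ways. Theorem \ref{thm:urn} gives one approximation for common, rare and intermediate types together, valid until any diverging number of lineages remains, with the exact order of the error. Theorem \ref{thm:poi} gives error bounds for the approximation of \cite{FH} itself, with constants that do not depend on the mutation matrix. Theorem \ref{thm:weak} determines, for every irreducible matrix and every limiting composition of the sample, whether that composition fixes the weak limit, and identifies the limit when it does. The proofs do not use the results of \cite{FH22,FH}.

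Section \ref{s:outline} states the results. Sections \ref{s:max} and \ref{s:rare} estimate the unknown transition probabilities, and Section \ref{s:proofs} derives the theorems from these estimates.

\section{Outline and main results}\label{s:outline}

There are $d\ge2$ types, a mutation rate $\theta>0$ and an irreducible mutation probability matrix $P$. We write $\|\cdot\|$ for the $\ell^1$ norm, $\e_j$ for unit vectors and $\e_{ij}$ for unit matrices. A state $\h\in\mathbb N^d\setminus\{0\}$ counts the lineages of each type. Its \emph{level}, frequencies and smallest count are always denoted by
\[
k=\|\h\|,\qquad \z=\h/k,\qquad h_*=\min_j h_j .
\]
For the sample $\n$, we write $n=\|\n\|$, $\x=\n/n$ and $x_*=\min_j x_j$.

Let $\X$ have the stationary law of the Wright--Fisher diffusion with parameters $\theta,P$. This law is unique and has a density on the simplex \cite[Thms 3.1, 3.2]{Sh}, so all $X_j>0$ almost surely. Put $q(\h)=\E[\X^\h]$, where $\X^\h=\prod_jX_j^{h_j}$, and
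\[
c_j(\h)=h_j(h_j-1)\frac{q(\h-\e_j)}{q(\h)},\qquad
\mu_{ij}(\h)=\theta P_{ij}h_j\frac{q(\h-\e_j+\e_i)}{q(\h)},\qquad \mu=\sum_{i,j}\mu_{ij}.
\]
The classical recursion for the sampling probabilities \cite{GT,DG} reads
\begin{equation}\label{eq:rec}
\sum_j c_j+\mu=k(k-1+\theta).
\end{equation}
The block-counting jump chain $\kc$ of the conditional coalescent \cite{SD,DG,FH} starts at $\n$ and is stopped at level $1$. From $\h$ it moves
\begin{itemize}
\item to $\h-\e_j$ with probability $p_j=c_j/(k(k-1+\theta))$, which is a coalescence;
\item to $\h-\e_j+\e_i$ with probability $p_{ij}=\mu_{ij}/(k(k-1+\theta))$, which is a mutation from $i$ to $j$, named in the forward direction of time. The case $i=j$ is included.
\end{itemize}
Let $\Y\nth(l)=\kc(l)/n$, and let $M\nth_{ij}(l)$ count the mutations from $i$ to $j$ in the first $l$ steps. Theorem 2.1 of \cite{FH} states that if $\x\to\y$ and $t<1$, then on $[0,t]$
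\begin{equation}\label{eq:FH}
\big(\Y\nth(\lfloor sn\rfloor),\M\nth(\lfloor sn\rfloor)\big)\Longrightarrow\big((1-s)\y,\M(s)\big)
\end{equation}
in the Skorokhod space, where the $M_{ij}$ are independent Poisson processes with intensities $\theta P_{ij}y_i/(1-s)$. Its proof uses that all $y_j>0$.

To follow the genealogy further, we index it by levels. Let $\kc_k$ be the first state visited at level $k$, and let $\Z_k=\kc_k/k$. Let $\xi_{ij}(k)$ be the number of mutations from $i$ to $j$ at level $k$, and let $\Xi_m=(\xi(k))_{m<k\le n}$. For $\y$ in the simplex, put
\[
\alpha_j(\y)=\theta\sum_i y_iP_{ij}.
\]
We compare $\Xi_m$ with two explicit arrays, each with a parameter $\y$.
\begin{itemize}
\item The \emph{Poisson array} has independent Poisson entries with means $\theta P_{ij}y_i\log\frac{k}{k-1}$.
\item The \emph{urn} holds typed balls, which are drawn uniformly without replacement. Suppose that $k$ balls remain, and that the ball drawn is one of $l$ remaining balls of type $j$. Then the entry at level $k$ is $\e_{ij}$ with probability $\theta P_{ij}y_i/(l-1+\alpha_j(\y))$, for $i=1,\dots,d$, and is zero otherwise (with $0/0=0$). Given the draws, the entries are independent.
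\end{itemize}
Let $\Xi_m^{\rm Poi}$ and $\Xi_m^{\rm urn}$ be these arrays on the levels $m<k\le n$, with parameter $\x$ and initial content $\n$. Let $\U_k$ be the content of the urn when $k$ balls remain.

Call a state $\h$ \emph{$\delta$-regular} if $\alpha_j(\z)\ge\delta$ whenever $h_j\ge1$. If $P$ has positive entries, every state is $\delta$-regular with $\delta=\theta\min_{i,j}P_{ij}$.

\begin{theorem}\label{thm:urn}
\begin{enumerate}[label=(\roman*)]
\item For $\delta>0$ there is $C=C(d,\theta,\delta)$ such that, for every irreducible $P$, every $\delta$-regular sample and $2\le m<n$,
\[
\dtv(\Xi_m,\Xi_m^{\rm urn})\le C\,\frac{\log^2m}{m}.
\]
\item Let $P$ be positive, and let $\Delta(m)$ be the supremum of this distance over all samples of all sizes $n>m$. As $m\to\infty$,
\[
\Delta(m)\asymp\begin{cases}\log^2m/m&\text{if $P_{ij}\ne P_{i'j}$ for some distinct $i,i',j$,}\\ 1/m&\text{otherwise.}\end{cases}
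\]
\end{enumerate}
\end{theorem}

Zeros on the diagonal of $P$ are no obstacle, since replacing $(\theta,P)$ by $(2\theta,(P+I)/2)$ only adds mutations that do not change the type.

\begin{theorem}\label{thm:poi}
There is $C=C(d,\theta)$ such that the following hold for every irreducible $P$ and every sample with $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item There is a coupling with $\E\max_{1\le k\le n}\|\kc_k-\U_k\|\le C\log^2n$.
\item For $1\le m<n$, we have $\dtv(\Xi_m,\Xi_m^{\rm Poi})\le C/(mx_*)$.
\end{enumerate}
The order in (ii) cannot be improved: if $P$ is positive with identical rows, $\theta P_{1j}=2$ and $n\ge2m$, then the distance is at least $1/(4mx_j+2)-C'/m$, with $C'=C'(\theta,P)$.
\end{theorem}

Next consider samples with $n\to\infty$. They have \emph{profile} $(\y,\rr)$ if $\x\to\y$ and $n_j\to r_j\in\{0,1,\dots,\infty\}$ for each $j$. Every such sequence has a subsequence with a profile. Given a profile, define a counting process $\M$ on $[0,1)$ with independent columns, as follows.
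\begin{itemize}
\item If $r_j=\infty$, column $j$ consists of the Poisson processes in \eqref{eq:FH}.
\item If $r_j<\infty$ and $\alpha_j(\y)>0$, take $r_j$ independent uniform times in $(0,1)$. At the $l$-th largest of them, independently of the others, the column jumps by $\e_{ij}$ with probability $\theta P_{ij}y_i/(l-1+\alpha_j(\y))$, for $i=1,\dots,d$.
\item If $r_j<\infty$ and $\alpha_j(\y)=0$, column $j$ is zero.
\end{itemize}

\begin{theorem}\label{thm:weak}
Let $P$ be irreducible, let $0<t<1$ and let $(\y,\rr)$ be a profile. The left side of \eqref{eq:FH} converges weakly on $[0,t]$ for every sequence of samples with this profile if and only if
\begin{equation}\label{eq:H}
\alpha_j(\y)>0\quad\text{whenever }1\le r_j<\infty\text{ and }P_{ij}>0\text{ for some $i$ with }r_i=\infty.\tag{H}
\end{equation}
In that case \eqref{eq:FH} holds with the process $\M$ just defined.
\end{theorem}

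Condition \eqref{eq:H} is automatic if $\y$ is positive, which is the case of \cite{FH}. It is also automatic if $P$ is positive or if all $n_j\to\infty$. It fails for stepwise mutation $1\leftrightarrow2\leftrightarrow3$ with $n_3=1$ and $1\ll n_2\ll n$.

\begin{corollary}\label{cor}
Fix an irreducible $P$.
\begin{enumerate}[label=(\roman*)]
\item Let $t<1$ and let $\M$ be the Poisson process in \eqref{eq:FH} with $\y=\x$. The total variation distance between $(\M\nth(l))_{l\le tn}$ and $(\M(l/n))_{l\le tn}$ is at most $C(d,\theta,t)/\min_jn_j$.
\item If $n\to\infty$ and $\x\to\y$, then $\sqrt n\,(\Y\nth(\lfloor sn\rfloor)-(1-s)\x)$ converges weakly on $[0,1]$ to the Brownian bridge with covariance $(y_i\delta_{ij}-y_iy_j)(s\wedge s'-ss')$.
\item Suppose in addition that $n_j\to\infty$ and $\alpha_j(\y)>0$ for all $j$. Let $M^{\rm tot}_{ij}$ count the mutations from $i$ to $j$ in the whole genealogy. Then the variables $(M_{ij}^{\rm tot}-\theta P_{ij}x_i\log n_j)/\sqrt{\log n_j}$ converge jointly to independent centred normal variables with variances $\theta P_{ij}y_i$.
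\end{enumerate}
\end{corollary}

We do not approximate the law of the last boundedly many levels, and we do not list the limit points when \eqref{eq:H} fails.

There are two main difficulties. The first is that $q$ is unknown. In Section \ref{s:max} we show that \eqref{eq:rec} alone forces the posterior law of $\X$ to concentrate. The posterior bias then satisfies a linear equation, to which a maximum principle applies. The second difficulty is that rare types require small \emph{relative} errors. These satisfy a quadratic equation, studied in Section \ref{s:rare}. The logarithms have an analytic counterpart in the logarithmic boundary terms found by Epstein and Mazzeo \cite{EM} for Kimura operators whose inward drift varies along a face.

Unless stated otherwise, the constants $C$ and those in $O(\cdot)$ depend only on $d$ and $\theta$, and also on $\delta$ where regularity is assumed. Estimates for individual states are meant for levels $k\ge k_0$, where $k_0$ is a constant of the same kind.

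\section{From the recursion to the transition probabilities: a maximum-principle approach}\label{s:max}

Write $\av{f}=\E[f(\X)\X^\h]/q(\h)$ for the posterior mean given $\h$, and put
\[
\pi_j=\av{X_j},\qquad g_j=h_j-k\pi_j,\qquad \kappa_j=\av{h_j/X_j},\qquad \zeta_j=h_j/X_j-k .
\]
Functions without an argument are evaluated at $\h$. For $h_j\ge1$,
\begin{equation}\label{eq:kappa}
\kappa_j=\frac{h_j}{\pi_j(\h-\e_j)},\qquad c_j=(h_j-1)\kappa_j,\qquad \mu_{ij}=\theta P_{ij}\,\kappa_j\,\pi_i(\h-\e_j).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item We have $\mu\le Ck$, $\av{\|\X-\z\|}\le Ck^{-1/2}$ and $|g_j|\le C\sqrt{h_j+1}$. In particular, $k\pi_j\le C(h_j+1)$.
\item If $h_j\ge2$, then $\kappa_j\le Ck$ and $\av{|\zeta_j|}\le Ck/\sqrt{h_j}$.
\item If $h_j\ge2$, then $|c_j-kh_j|+h_j|\kappa_j-k|\le Ck(1+|g_j(\h-\e_j)|)$. If $h_j\le1$, then $|c_j-kh_j|\le k$.
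\item If $\h$ is $\delta$-regular, then $\kappa_j\le Ck$ and $\mu_{ij}\le C(h_i+1)$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j=(h_j-1)_+$ and $a=\sum_ja_j\in[k-d,k]$, and put
\[
\chi=\sum_j\frac{(a_j-aX_j)^2}{X_j}=\sum_j\frac{a_j^2}{X_j}-a^2 .
\]
Since $c_j\ge\av{a_j^2/X_j}$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:chi}
\mu+\av{\chi}\le k(k-1+\theta)-a^2\le(2d+\theta)k .
\end{equation}
The first two bounds in (a) follow, as $|h_j-kX_j|\le\sqrt\chi+d$. Jensen's inequality gives $(a_j-a\pi_j)^2\le Ck\pi_j$. Hence $|g_j|\le d+C\sqrt{h_j+|g_j|}$, which proves the third.

If $h_j\ge2$, then \eqref{eq:chi} gives $a_j^2\av{1/X_j}\le2aa_j+Ck$, so $\av{1/X_j}\le Ck/h_j$. By Cauchy--Schwarz,
\[
\av{|\zeta_j|}\le\av{\chi}^{1/2}\av{1/X_j}^{1/2}+\av{1/X_j}+d\le Ck/\sqrt{h_j}.
\]
This proves (b). Part (c) follows from (b) and the identities $c_j=(k-1)h_j+\kappa_jg_j(\h-\e_j)$ and $h_j\kappa_j=c_j+\kappa_j$.

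For (d), let $h_j\ge1$. By (a) and \eqref{eq:kappa}, $Ck\ge\sum_i\mu_{ij}=\kappa_j\alpha_j(\bpi(\h-\e_j))\ge\kappa_j\delta/2$. The bound on $\mu_{ij}$ then follows from \eqref{eq:kappa} and (a).
\end{proof}

To improve the bound on $g_j$, we introduce three operators:
\begin{align*}
\G F&=\sum_jc_j\,[F(\h-\e_j)-F(\h)]+\sum_{i,j}\mu_{ij}\,[F(\h-\e_j+\e_i)-F(\h)],\\
\G_jF&=\G F+\kappa_j[F(\h-\e_j)-F(\h)],\\
\A_jF&=\G_jF+\av{\zeta_j+1}F=\G F+\kappa_jF(\h-\e_j)-(k-1)F(\h).
\end{align*}
The first generates a continuous-time version of $\kc$, and the second is also a Markov generator. Let $\Gamma=\theta(P-I)$ and $b_j=\sum_iX_i\Gamma_{ij}$, and put
\[
u_j=g_j+\av{b_j}=h_j+\alpha_j(\bpi)-(k+\theta)\pi_j,\qquad
\beta_j=\Big\langle X_j\sum_i(\Gamma_{ji}-b_i)\zeta_i\Big\rangle .
\]
The equations $u_j=0$ define the Stephens--Donnelly approximation of $\bpi$ \cite{SD,DG}, so $u_j$ is the residual of that approximation. The next lemma is proved in Appendix \ref{app}.

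\begin{lemma}\label{lem:id}
For every $j$,
\begin{equation}\label{eq:id}
\A_jg_j=\beta_j-\av{b_j(\zeta_j+1)},\qquad
\A_ju_j=\beta_j-\sum_i(g_i+u_i)\Gamma_{ij},\qquad
\A_j\pi_j=\pi_j-u_j .
\end{equation}
Moreover, $|\beta_j|\le\sum_i\mu_{ji}+C(h_j+1)$ and $|\A_jg_j|\le Ck$.
\end{lemma}

\begin{proposition}\label{prop:g}
For every irreducible $P$, every state and every sample,
\[
|g_j|\le C\log k,\qquad |g_j|\le C\,\frac{h_j+1}{h_*+1},\qquad \E\Big[\frac{k}{1+(\kc_k)_*}\Big]\le\frac C{x_*}\quad(k\le n).
\]
\end{proposition}

\begin{proof}
Let $G_k$ be the maximum of $|g_j|$ at level $k$, attained at $\h$. If $h_j\le1$, then $G_k\le C$. Otherwise, Lemmas \ref{lem:basic} and \ref{lem:id} give
\[
|\G_jg_j|\le|\A_jg_j|+|\av{\zeta_j+1}g_j|\le Ck.
\]
The generator $\G_j$ lowers the level by one at a total rate $\ell\ge k^2/2$, and its other jumps preserve the level. Choosing the sign of $g_j(\h)$, we obtain $-Ck\le\pm\G_jg_j\le\ell(G_{k-1}-G_k)$. Hence $G_k\le\max\{C,G_{k-1}+C/k\}$, which proves the first bound.

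For the others we construct a supersolution. Let $\omega=\sum_ih_i^{-1/2}$ and $h_*\ge2$. By Lemma \ref{lem:basic}, $c_i=kh_i(1+O(\omega))$, $\mu=O(k)$ and $\av{\zeta_j+1}=O(k\omega)$. So, for $F=\prod_ih_i^{t_i}$ with bounded exponents and for $\MM\in\{\G,\A_j\}$,
\[
\MM F=kF\Big(-\sum_it_i+O(\omega)\Big).
\]
Let $W_j=\sum_ih_j/h_i\ge1$. It follows that $\MM W_j=O(kW_j\omega)$ and $\MM(W_j\omega)=kW_j\omega(\frac12+O(\omega))$. Choose $K$ and then $h_0$ large enough that $\Phi_j=W_j(1-K\omega)$ satisfies
\begin{equation}\label{eq:barrier}
W_j/2\le\Phi_j\le W_j\ \text{ if }h_*\ge h_0,\qquad \MM\Phi_j\le-kW_j\omega\ \text{ if }h_*>h_0 .
\end{equation}

Let $\lambda$ be the maximum of $|g_j|/\Phi_j$ on $\{h_*\ge h_0,\ k\le N\}$, attained at $\h$. If $h_*=h_0$, then $\Phi_j\ge h_j/(2h_0)$, so $\lambda\le C$ by Lemma \ref{lem:basic}(a). If $h_*>h_0$, then one of the functions $\lambda\Phi_j\mp g_j$ vanishes at $\h$ and is nonnegative at its neighbours. By \eqref{eq:id} and Lemma \ref{lem:basic}(b), $|\A_jg_j|\le Ck\omega$. Therefore
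\[
0\le\A_j(\lambda\Phi_j\mp g_j)\le(C-\lambda)k\omega,
\]
and again $\lambda\le C$. Since $N$ is arbitrary, the second bound holds for $h_*\ge h_0$. For $h_*<h_0$ it follows from Lemma \ref{lem:basic}(a).

The third bound is trivial if $nx_*\le h_0$. Otherwise, stop $\kc$ when it reaches level $k$ or its smallest count reaches $h_0$. By \eqref{eq:barrier}, $\sum_j\Phi_j$ is a supermartingale up to that time. Its initial value is at most $d/x_*$. In both cases its final value is at least $k/(2h_0(1+(\kc_k)_*))$. Optional stopping concludes the proof.
\end{proof}

Combining the proposition with Lemma \ref{lem:basic} and \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:rates}
\gamma(\h):=\frac1k\sum_j|c_j-kh_j|\le C\min\Big\{\log k,\frac k{h_*+1}\Big\},\qquad
\mu_{ij}=\theta P_{ij}h_i+O\Big(\frac k{h_*+1}\Big).
\end{equation}

\section{Handling rare types: a localised estimate}\label{s:rare}

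Call a Markov generator $\MM$ \emph{urn-like} if it jumps from $\h$ only to the states $\h-\e_i$, at rates $\ell_i=kh_i+O(k\log k)$, and to states $\h-\e_j+\e_i$, at total rate $O(k)$. By \eqref{eq:rates}, $\G$ is urn-like.

Fix $\y$ in the simplex and let $\phi(\h)=\sum_i(z_i-y_i)^2$. The jump to $\h-\e_i$ moves $\z$ by $(\z-\e_i)/(k-1)$, and $\sum_ih_i(\z-\e_i)=0$. Hence, for urn-like $\MM$,
\begin{equation}\label{eq:phi}
\MM\phi=O(\log k),\qquad \MM(k\phi)=k\MM\phi-\sum_i\ell_i\,\phi(\h-\e_i)=-k^2\phi+O(k\log k).
\end{equation}
For a set of types $J$ and $0<\eta\le1$, let $\D(\y,J,\eta)$ be the set of states supported in $J$ with $\|\z-\y\|\le\eta$.

\begin{lemma}\label{lem:exit}
Let $\MM$ be urn-like, and suppose that from states in $\D=\D(\y,J,\eta)$ it creates types outside $J$ at rate $O(1)$. Start the chain in $\D$ with frequencies $\y$. The probability that it has left $\D$ by the time it reaches level $m$ is $O(\eta^{-2}\log m/m)$.
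\end{lemma}

\begin{proof}
The mean time spent at level $k$ is $O(k^{-2})$. So an exit through a new type has probability $O(1/m)$. By Dynkin's formula and \eqref{eq:phi}, the mean of $\phi$ for the stopped chain is $O(\log m/m)$. Now apply Markov's inequality.
\end{proof}

The relative residual is
\[
v_j=\frac{u_j}{\pi_j}=\frac{h_j+\alpha_j(\bpi)}{\pi_j}-k-\theta .
\]
Lemma \ref{lem:basic}(a,b), applied at $\h+\e_j$, shows that $h_j/\pi_j$ and $\alpha_j(\bpi)/\pi_j$ are $O(k)$. So $|v_j|\le Ck$ at every state.

Let $\widetilde\G_jF=\pi_j^{-1}[\A_j(\pi_jF)-F\A_j\pi_j]$. This is the Markov generator that jumps to $\h-\e_i$ and to $\h-\e_i+\e_l$, for $h_i\ge1$, at the respective rates
\[
\frac{h_i}{h_i+\delta_{ij}}\,c_i(\h+\e_j)\qquad\text{and}\qquad\frac{h_i}{h_i+\delta_{ij}}\,\mu_{li}(\h+\e_j).
\]
It is therefore urn-like. By \eqref{eq:id},
\begin{equation}\label{eq:ric}
\widetilde\G_jv_j=v_j^2-v_j+\frac1{\pi_j}\Big(\beta_j-\sum_i(g_i+u_i)\Gamma_{ij}\Big).
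\end{equation}

\begin{proposition}\label{prop:v}
If $\h$ is $\delta$-regular and $\alpha_j(\z)\ge\delta$, then $|v_j|\le C\log^2k$.
\end{proposition}

\begin{proof}
Let $\y$ be the frequencies of the given state, and let $J=\{i:\alpha_i(\y)\ge\delta\}$. Put $\psi=Kk\phi$, with $K$ chosen below. Let $w_k$ be the maximum of $(|v_j|-\psi)_+$ over the states at level $k$ supported in $J$. Since $\psi$ vanishes at the given state, it suffices to show that $w_k\le C\log^2k$ for all $k$.

Suppose that $w_k>0$ is attained at $\h$. As $|v_j|\le Ck$, we have $\phi(\h)\le C/K$. Fix $K$ so large that this forces $\alpha_i(\z)\ge\delta/2$ for all $i\in J$. Then $\h$ and $\h+\e_j$ are $\delta/3$-regular. Lemma \ref{lem:basic}(d) gives $\pi_j^{-1}\le Ck/(h_j+1)$ and, with Lemma \ref{lem:id}, $|\beta_j|\le C(h_j+1)$. It also shows that $\widetilde\G_j$ creates types outside $J$ at rate $O(1)$ from $\h$.

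Let $\pm$ be the sign of $v_j(\h)$, and let $F=\pm v_j-\psi$. By \eqref{eq:ric}, Proposition \ref{prop:g} and \eqref{eq:phi},
\[
\widetilde\G_jF=\pm v_j^2+k\psi+O(k\log k)\quad\text{at }\h.
\]
On the other hand, maximality and the global bound $F\le Ck$ give $\widetilde\G_jF\le\ell(w_{k-1}-w_k)+Ck$, where $\ell=\sum_i\ell_i=k^2+O(k\log k)$. Thus
\begin{equation}\label{eq:w}
\ell(w_k-w_{k-1})\le\mp v_j^2-k\psi+Ck\log k .
\end{equation}

If $v_j>0$, the right side is at most $Ck\log k$. Suppose that $v_j<0$. Since $\pi_j\le C(h_j+1)/k$ and $\alpha_j(\bpi)\ge\delta/3$, we have $|v_j|\le(1-2\epsilon)k$ for a constant $\epsilon\in(0,\frac12)$. As $|v_j|=w_k+\psi$,
\begin{equation}\label{eq:two}
v_j^2-k\psi=|v_j|w_k-(k-|v_j|)\psi=w_k^2-(k-|v_j|-w_k)\psi .
\end{equation}
By \eqref{eq:w} and the first equality, in every case
\[
w_k-w_{k-1}\le(1-\epsilon)\frac{w_k}k+C\frac{\log k}k .
\]
Iterating from $w_{k_0}\le C$ gives $w_k\le Ck^{1-\epsilon}$. In particular, $w_k\le2\epsilon k$ for large $k$. The second equality in \eqref{eq:two} then yields
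\[
w_k-w_{k-1}\le C\frac{w_k^2}{k^2}+C\frac{\log k}k\le Ck^{-1-\epsilon}w_k+C\frac{\log k}k .
\]
Since $\sum_kk^{-1-\epsilon}<\infty$, a second iteration gives $w_k\le C\log^2k$.
\end{proof}

For $h_j\ge1$, \eqref{eq:kappa} and the definition of $v_j$ give
\[
\kappa_j=\frac{h_j\,(k-1+\theta+v_j(\h-\e_j))}{h_j-1+\alpha_j(\bpi(\h-\e_j))}.
\]
Let $\hat p_j=z_j(h_j-1)/(h_j-1+\alpha_j(\z))$ and $\hat p_{ij}=z_j\theta P_{ij}z_i/(h_j-1+\alpha_j(\z))$, both zero if $h_j=0$. These are the one-step probabilities of the urn with content $\h$ and parameter $\z$. By Propositions \ref{prop:g} and \ref{prop:v}, at $\delta$-regular states,
\begin{equation}\label{eq:step}
p_j=\hat p_j+O(z_j\varepsilon_k),\qquad p_{ij}=\hat p_{ij}+O(\varepsilon_k/k),\qquad\text{with }\varepsilon_k=\log^2k/k .
\end{equation}
The next result shows that the factor $\log^2k$ is really present.

\begin{proposition}\label{prop:sharp}
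Fix a positive $P$, and let $\y$ be in the simplex with $y_d=0$ and $y_j>0$ for $j<d$. Put $\alpha=\alpha_d(\y)$ and $\tau^2=\sum_jy_j(\theta P_{jd}-\alpha)^2$. As $k\to\infty$ and $\z\to\y$ with $h_d=0$,
\[
v_d/\log^2k\longrightarrow\tau^2/\alpha .
\]
\end{proposition}

\begin{proof}
All limits are taken as in the statement. Let $\MM$ be $\widetilde\G_d$, or $\G_j$ with $j<d$. By Lemma \ref{lem:basic}(d), $\MM$ is urn-like and creates type $d$ at rate $O(1)$ when $h_d=0$. We claim that, for $p\in\{1,2\}$ and any $F$ with $|F|\le C\log^pk$ at all states,
\begin{equation}\label{eq:claim}
\frac{\MM F}{k\log^{p-1}k}\to-\lambda\qquad\text{implies}\qquad\frac F{\log^pk}\to\frac\lambda p .
\end{equation}
To see this, let $m=\lceil e^{\sqrt{\log k}}\rceil$. Run the chain from $\h$ until it reaches level $m$ or leaves $\D(\z,\{1,\dots,d-1\},m^{-1/4})$. By Lemma \ref{lem:exit}, it leaves with probability $o(1)$. So the mean of $F$ at the stopping time is $o(\log^pk)$. The mean time spent at level $l$ before stopping is $(1+o(1))l^{-2}$, uniformly in $m<l\le k$. Dynkin's formula gives
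\[
F(\h)=(\lambda+o(1))\sum_{m<l\le k}\frac{\log^{p-1}l}{l}+o(\log^pk),
\]
which proves \eqref{eq:claim}.

Now $\zeta_d=-k$, while $\av{|\zeta_i|}=O(\sqrt k)$ for $i<d$ and $\av{\|\X-\y\|}\to0$. For $j<d$, \eqref{eq:id} and $|g_j|\le C\log k$ therefore give $\G_jg_j/k\to-y_j(\theta P_{jd}-\alpha)$. By \eqref{eq:claim},
\[
g_j/\log k\to y_j(\theta P_{jd}-\alpha).
\]
As $g_d$ and $u_i-g_i$ are bounded, $\sum_i(g_i+u_i)\Gamma_{id}/\log k\to2\tau^2$. Also $\beta_d=O(1)$, and Proposition \ref{prop:v} gives $v_d=O(\log^2k)$ and $k\pi_d\to\alpha$. So \eqref{eq:ric} yields $\widetilde\G_dv_d/(k\log k)\to-2\tau^2/\alpha$. It remains to apply \eqref{eq:claim} with $p=2$.
\end{proof}

\section{Convergence proofs}\label{s:proofs}

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{ss:block} couples the block counts with the urn.
\item Sections \ref{ss:upper} and \ref{ss:lower} prove the total variation bounds and their sharpness.
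\item Section \ref{ss:weak} proves Theorem \ref{thm:weak}, for which Lemma \ref{lem:basic} is the only estimate needed.
\item Section \ref{ss:cor} proves Corollary \ref{cor}.
\end{itemize}
Let $N_k$ be the number of mutations at level $k$, and let $\mathcal F_k$ be the history up to arrival at that level. By Lemma \ref{lem:basic}(a),
\begin{equation}\label{eq:N}
\PP(N_k\ge l\mid\mathcal F_k)\le(C/k)^l,\qquad l\ge1 .
\end{equation}

\subsection{Block counts}\label{ss:block}

Given $\kc_k$ and $\U_k$, pair the lineages with the balls so that as many pairs as possible have equal types. Remove a uniformly chosen pair. This produces $\U_{k-1}$ and a state $\h'$ with $\|\h'-\U_{k-1}\|\le\|\kc_k-\U_k\|$.

By \eqref{eq:rates} and \eqref{eq:N}, we can generate $\kc_{k-1}$ with its correct conditional law so that it differs from $\h'$ with probability $O(\log k/k)$. Their distance is at most $2+2N_k$, so $\E\|\kc_{k-1}-\h'\|\le C\log k/k$. Summing over $k$, and using $\|\kc_k-\U_k\|\le2k_0$ for $k\le k_0$, proves Theorem \ref{thm:poi}(i).

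\subsection{Mutations (upper bounds)}\label{ss:upper}

We prove Theorems \ref{thm:poi}(ii) and \ref{thm:urn}(i) by Lindeberg's replacement method, one level at a time. We may assume that $m\ge k_0$. In the urn case, let $J=\{j:\alpha_j(\x)\ge\delta\}$ and $\D=\D(\x,J,\delta/(2\theta))$, and let $\mathcal S$ be the part of the simplex where $\alpha_j\ge\delta/4$ for all $j\in J$. States in $\D$ are then $\delta/2$-regular. In the Poisson case, let $J$, $\D$ and $\mathcal S$ consist of all types, states and parameters.

Fix a function $\varphi$ of the array with values in $[0,1]$. Let $V_k(\h,\y)$ be the mean of $\varphi$ when the entries above level $k$ are frozen at their values in $\Xi_m$, and the others are generated by the approximating model with content $\h$ and parameter $\y$. Thus $V_n(\n,\x)$ is the mean of $\varphi$ under the approximation, and $V_m=\varphi(\Xi_m)$. Write $V^\xi$ for $V_{k-1}$ with the entry at level $k$ set to $\xi$, and put
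\[
D_k=\E[V^{\xi(k)}(\kc_{k-1},\Z_{k-1})\mid\mathcal F_k]-V_k(\kc_k,\Z_k),\qquad\Lambda_k=1+\log(k/m).
\]
Telescoping until the first level at which $\kc_k\notin\D$ gives
\begin{equation}\label{eq:tele}
|\E\varphi(\Xi_m)-V_n(\n,\x)|\le\PP(\kc_k\notin\D\text{ for some }k>m)+\sum_{k=m+1}^n\E[|D_k|;\kc_k\in\D].
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $\h$ be at level $k$ and supported in $J$, with $h_i,h_j\ge1$. Then
\[
\|V^\xi(\h-\e_j,\cdot)\|_{C^2(\mathcal S)}\le C\Lambda_k^2,\qquad
\|V^\xi(\h-\e_i,\cdot)-V^\xi(\h-\e_j,\cdot)\|_{C^1(\mathcal S)}\le C\Lambda_k^2\Big(\frac1{h_i}+\frac1{h_j}\Big).
\]
\end{lemma}

\begin{proof}
In the Poisson case $V^\xi$ does not depend on the content. The means are linear in the parameter, with coefficients summing to $O(\Lambda_k)$, which gives the first bound.

For the urn, condition on the order of the balls. Then $V^\xi$ integrates $\varphi$ against a product measure. Let $\nu_{j,l}$ be the factor for a draw of one of $l$ balls of type $j$. As $\ell^1$-valued functions on $\mathcal S$, the factor $\nu_{j,l}$ is within $C/l$ of the point mass at zero in $C^2$ norm, and within $C/l^2$ of $\nu_{j,l+1}$ in $C^1$ norm.

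Let $S$ be the sum of $1/l$ over the draws. The first and second derivatives of the product are $O(S)$ and $O(S+S^2)$. Given the earlier draws, the term of $S$ at level $k'$ has mean at most $d/k'$. As each term is at most one, $\E S^2\le C\Lambda_k^2$. This proves the first bound.

For the second, let $i\ne j$. The two urns share $k-2$ ordinary balls and differ in the type of one special ball. Use the same order in both. Let $T$ be the maximum of $m$ and the level at which the special ball is drawn. Then $T$ is independent of the order of the ordinary balls, and $\E[k/T]\le C\Lambda_k$.

Let $L_i$ be the number of balls of type $i$ among the last $T-1$ ordinary balls. The factors of the two products differ only at the special ball and at earlier draws of type $i$ or $j$. So their $C^1$ distances add up to at most $C/(L_i+1)+C/(L_j+1)$. In both urns $S\le1+S_0$, where $S_0$ is the analogous sum for the ordinary balls alone, taken until $m-1$ of them remain. Exchanging one factor at a time bounds the $C^1$ distance of the products by
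\[
C(1+S_0)\Big(\frac1{L_i+1}+\frac1{L_j+1}\Big).
\]
Here $S_0$ is independent of $T$, and $\E S_0^2\le C\Lambda_k^2$. Given $T$, the variable $L_i$ is hypergeometric, and Vandermonde's identity gives
\[
\E\Big[\frac1{(L_i+1)(L_i+2)}\Bigm|T\Big]\le\frac{k(k-1)}{T(T+1)h_i(h_i+1)}\le\Big(\frac k{Th_i}\Big)^2 .
\]
Apply Cauchy--Schwarz given $T$, and then average over $T$.
\end{proof}

Now condition on $\mathcal F_k$, with $\kc_k=\h\in\D$, and let $j^*$ be a most frequent type in $\h$.

\emph{Freezing the parameter.} We first replace $\Z_{k-1}$ by $\z$ in $D_k$. By \eqref{eq:N} and Lemma \ref{lem:basic}(d), the event that $N_k\ge2$ or that a type outside $J$ appears has probability $O(k^{-2})$. Off this event, $\|\Z_{k-1}-\z\|=O(1/k)$. So the event $N_k=1$ contributes $O(\Lambda_k^2/k^2)$ to the error. The event $N_k=0$ contributes
\[
\sum_jp_j\,\nabla_\y V^0(\h-\e_j,\z)\cdot\frac{\z-\e_j}{k-1}+O(\Lambda_k^2/k^2).
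\]
Since $p_j\le Ch_j/k$, Lemma \ref{lem:smooth} allows us to replace each gradient by the one for $j^*$, at cost $O(\Lambda_k^2/k^2)$. Moreover, $\sum_jp_j(\z-\e_j)=O(\gamma(\h)/k)$. Suppressing the parameter $\z$ from now on, we conclude that
\begin{equation}\label{eq:freeze}
D_k=\E[V^{\xi(k)}(\kc_{k-1})\mid\mathcal F_k]-V_k(\h)+O\big(\Lambda_k^2(1+\gamma(\h))/k^2\big).
\end{equation}

\emph{The Poisson array.} The difference in \eqref{eq:freeze} is bounded by the total variation distance between the conditional law of $\xi(k)$ and the law of the Poisson entry with parameter $\z$. By \eqref{eq:rates} and \eqref{eq:N}, this distance is $O(1/(k(h_*+1)))$. Hence $|D_k|\le C\Lambda_k^2/(k(h_*+1))$. By Proposition \ref{prop:g}, the right side of \eqref{eq:tele} is at most
\[
\frac C{x_*}\sum_{k>m}\frac{\Lambda_k^2}{k^2}\le\frac C{mx_*}.
\]
This proves Theorem \ref{thm:poi}(ii).

\emph{The urn.} With $\h'=\h-\e_j+\e_i$, the conditional mean in \eqref{eq:freeze} equals
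\[
\sum_jp_jV^0(\h-\e_j)+\sum_{i,j}p_{ij}\sum_lp_l(\h')V^{\e_{ij}}(\h'-\e_l)+O(k^{-2}).
\]
We have $p_{ij}\le Ch_i'/k^2$, $p_l(\h')\le Ch_l'/k$ and $\sum_lp_l(\h')=1+O(1/k)$. In particular, the terms with $i\notin J$ are $O(k^{-2})$. By Lemma \ref{lem:smooth}, we may therefore replace the inner sum by $V^{\e_{ij}}(\h'-\e_i)=V^{\e_{ij}}(\h-\e_j)$, at total cost $O(\Lambda_k^2/k^2)$. Up to that error, the difference in \eqref{eq:freeze} is
\[
\sum_j(p_j-\hat p_j)V^0(\h-\e_j)+\sum_{i,j}(p_{ij}-\hat p_{ij})V^{\e_{ij}}(\h-\e_j).
\]
The coefficients sum to zero, so we may subtract $V^0(\h-\e_{j^*})$ from every value of $V$. Then \eqref{eq:step} and Lemma \ref{lem:smooth} give
\begin{equation}\label{eq:Dk}
|D_k|\le C\Lambda_k^2\,\frac{1+\gamma(\h)+k\varepsilon_k}{k^2}\le C\Lambda_k^2\,\frac{\log^2k}{k^2}.
\end{equation}
These bounds sum to $O(\log^2m/m)$. By Lemmas \ref{lem:basic}(d) and \ref{lem:exit}, the probability in \eqref{eq:tele} is $O(\log m/m)$. This proves Theorem \ref{thm:urn}(i).

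\subsection{Mutations (sharpness)}\label{ss:lower}

In this subsection $P$ is positive and constants may depend on it.

\emph{Parent dependent mutation.} Suppose, after relabelling, that $P_{id}$ is not constant in $i<d$. Take $\y$ as in Proposition \ref{prop:sharp}, so that $\tau^2>0$. Consider samples with $n=2m$, $n_d=1$ and $\x\to\y$. In the urn, the single ball of type $d$ always yields a mutation when drawn. So the probability of no mutation to $d$ above level $m$ is exactly $1/2$.

In the coalescent, at a state with $h_d=1$ and $m<k\le2m$,
\[
\sum_ip_{id}=\frac1k+\frac{v_d(\h-\e_d)}{k(k-1+\theta)}\ge\frac1k+\frac{\log^2m}{Cm^2},
\]
provided that $m$ is large and $\z$ lies in a small fixed neighbourhood of $\y$. By Lemma \ref{lem:exit}, the chain leaves this neighbourhood above level $m$ with probability $O(\log m/m)$. By Lemma \ref{lem:basic}(d), a second lineage of type $d$ appears there with probability $O(1/m)$. For large $m$, the probability of no mutation to $d$ is thus at most
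\[
\prod_{k=m+1}^{2m}\Big(1-\frac1k-\frac{\log^2m}{Cm^2}\Big)+O\Big(\frac{\log m}m\Big)\le\frac12-\frac{\log^2m}{C'm}.
\]

\emph{Parent independent mutation.} Suppose that $P_{ij}=Q_j$ for all $i\ne j$. Then $b_j=\theta Q_j-\theta X_j\sum_iQ_i$, so $\X$ is Dirichlet with parameters $\theta Q_j$. Consequently $u_j=0$ and $g_j=O(1)$. Hence $\gamma=O(1)$, and \eqref{eq:step} holds with $\varepsilon_k=1/k$. Since $P$ is positive, Section \ref{ss:upper} applies with $\D$ equal to the set of all states. The first inequality in \eqref{eq:Dk} then gives $\Delta(m)\le C/m$.

Conversely, $\kappa_j\ge h_j$ implies $\mu\ge k/C$. So, for $n=2m$, some level above $m$ carries two mutations with probability at least $1/(Cm)$. This never happens in the urn. Theorem \ref{thm:urn}(ii) is proved.

\emph{The Poisson array.} Under the assumptions in the last sentence of Theorem \ref{thm:poi}, $\alpha_j=2$. Consider the event of no mutation to $j$ at the levels $m<k\le2m$. Its Poisson probability is $1/4$.

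In the urn, let $U$ and $U'$ be the numbers of balls of type $j$ at levels $2m$ and $m$. Given the draws, the event has probability $1$ if $U=0$, and otherwise
\[
\prod_{U'<l\le U}\frac{l-1}{l+1}=\frac{U'(U'+1)}{U(U+1)}.
\]
We have $\E[U'\mid U]=U/2$ and $\E[U'(U'-1)\mid U]=U(U-1)(\frac14+O(1/m))$. So, given $U$, the probability is at least $\frac14+\frac1{2(U+1)}-C/m$. Jensen's inequality, $\E U=2mx_j$ and $\Delta(m)\le C/m$ complete the proof of Theorem \ref{thm:poi}.

\subsection{Weak convergence (general samples)}\label{ss:weak}

Here $P$ and the profile are fixed, and constants may depend on them. Let $A=\{j:r_j=\infty\}$, let $R$ be its complement, and put $r=\sum_{j\in R}r_j$ and $\alpha_j=\alpha_j(\y)$. We may assume that $n_j=r_j$ for $j\in R$.

\medskip\noindent\emph{Step 1: two classes of lineages.}
Call a lineage a \emph{base} lineage if it is ancestral to a sampled individual with type in $A$, and an \emph{extra} lineage otherwise. Let $a_j$ count the base lineages of type $j$, and let $a=\sum_ja_j$. The $\rho\le r$ extra lineages are followed individually.

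Formally, we use a continuous-time chain in which a transition taking the total counts from $\h$ to $\h'$ has rate $q(\h')/(a\,q(\h))$ times a factor. The factors are:
\begin{itemize}
\item $a_j(a_j-1)$ and $\theta P_{ij}a_j$ for coalescence and mutation of base lineages of type $j$;
\item $2a_j$ for the \emph{absorption} of a given extra lineage of type $j$ into the base;
\item $2$ for the \emph{merger} of a given pair of extra lineages of equal type;
\item $\theta P_{ij}$ for a mutation on a given extra lineage of type $j$.
\end{itemize}
The factors add up to $h_j(h_j-1)$ and $\theta P_{ij}h_j$. So the jump chain of the total counts is $\kc$, and the total rate is $k(k-1+\theta)/a$.

Fix $T>0$, and consider times $s\le T$. Stop when $e^sh_j/n_j$ leaves $[\frac12,2]$ for some $j\in A$, or when a base lineage takes a type in $R$. Until then, Lemma \ref{lem:basic} shows that, for $j\in A$, the count $h_j$ has drift $-h_j+O(\sqrt{h_j})$ and jumps at rate $O(h_j)$. Hence $e^sh_j/n_j$ has drift $O_T(n_j^{-1/2})$ and predictable quadratic variation $O_T(1/n_j)$. Also, uniformly,
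\begin{equation}\label{eq:Arates}
\kappa_j/a\to1,\qquad\mu_{ij}/a\to\theta P_{ij}y_i\qquad(j\in A),
\end{equation}
and the second limit is zero for $i\in R$. By Doob's inequality, there are $\eta_n\to0$ such that the event
\[
\Omega_n=\{a_j(s)=0\text{ for }j\in R\text{ and }|e^sa_j(s)/n_j-1|\le\eta_n\text{ for }j\in A,\text{ for all }s\le T\}
\]
has probability tending to one.

By \eqref{eq:Arates}, the base mutations to types in $A$ converge to independent Poisson processes with rates $\theta P_{ij}y_i$. The number of steps by time $s$ is $n(1-e^{-s})+o(n)$, uniformly on $[0,T]$ in probability. The time change $s\mapsto1-e^{-s}$ therefore gives the limit of $\Y\nth$ and the Poisson intensities in \eqref{eq:FH}. It remains to study the extra lineages.

On $\Omega_n$ their total transition rate is bounded, by Lemma \ref{lem:basic}. So every subsequence has a further subsequence along which their path on $[0,\infty)$ converges weakly, jointly with the base mutations. We work along such a subsequence and note two facts.
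\begin{enumerate}[label=(\alph*)]
\item An extra lineage with type in $A$ is absorbed at a rate tending to $2$, and its other transitions have rates tending to $0$. This follows from \eqref{eq:Arates}.
\item If an extra lineage has type $j\in R$ with $\alpha_j>0$, the rate of mutations to $j$ is bounded below. Indeed, $\kappa_j\ge k/C$ by \eqref{eq:kappa} and Lemma \ref{lem:basic}(a).
\end{enumerate}

\medskip\noindent\emph{Step 2: the density of the extra lineages.}
A \emph{shape} $\sigma$ is a finite sequence of transitions of the extra lineages, with nonzero factors and with absorptions only at types in $A$. Let $p$ be its length and $\f$ its final vector of extra type counts. Let $\rho_l$ be the number of extra lineages just before transition $l$, and put
\[
\lambda_l(\sigma)=2(\rho_l-\|\f\|)-\#\{\text{mergers and mutations among transitions }l,\dots,p\}.
\]
Let $w_n(\sigma)$ be the product of $2x_j$ for each absorption at type $j$, of $2/n$ for each merger, and of $\theta P_{ij}/n$ for each mutation from $i$ to $j$.

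In the density of a path on $[0,T]$, the ratios of $q$ telescope to $q(\h(T))/q(\n)$. This depends on the extra lineages only through $\f$. On $\Omega_n$, the total rate is $a-1+\theta+2\rho+o(1)$. Also $1/a=(1+o(1))e^s/n$, and $a_j/a=(1+o(1))x_j$ for $j\in A$. Let $E\subset\Omega_n$ be an event of the base path on $[0,T]$, and let $B\subset\{0=s_0<s_1<\dots<s_p\le T\}$. It follows that
\begin{equation}\label{eq:dens}
\PP(E,\text{ shape $\sigma$ on $[0,T]$, times in }B)=(1+o(1))\,K_n(T,E,\f)\,w_n(\sigma)\int_Be^{-\sum_l\lambda_l(\sigma)(s_l-s_{l-1})}\,ds,
\end{equation}
where $K_n$ depends on $\sigma$ only through $\f$. The unknown function $q$ enters only through $K_n$.

Suppose that in $\sigma$ some lineage returns to a type through mutations alone. Erasing this cycle preserves $\f$ and multiplies $w_n$ by a factor tending to infinity. By \eqref{eq:dens}, $\sigma$ has limiting probability zero. So the limit path has boundedly many transitions on $[0,\infty)$.

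Call a shape \emph{charged} if the whole limit path has that shape with positive probability. By (a) and (b), in a charged shape lineages with type in $A$ can only be absorbed, and $\f$ is supported in $R_0=\{j\in R:\alpha_j=0\}$. We claim that
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $\sigma$ is charged, $\sigma'$ has the same $\f$, and }\liminf_nw_n(\sigma')/w_n(\sigma)>0,\\
\text{then $\lambda_l(\sigma')>0$ for all $l$.}
\end{gathered}
\end{equation}
Choose $T_0$ such that, with probability $\epsilon>0$, the limit path has shape $\sigma$ and all its transitions occur before $T_0$. Let $I_T$ denote the integral in \eqref{eq:dens} over all times up to $T$. For $T>T_0$, comparing \eqref{eq:dens} for the two shapes gives
\[
1\ge\epsilon\,\frac{I_T(\sigma')}{I_{T_0}(\sigma)}\,\liminf_n\frac{w_n(\sigma')}{w_n(\sigma)} .
\]
So $I_T(\sigma')$ is bounded in $T$, which proves \eqref{eq:star}.

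\medskip\noindent\emph{Step 3: under \eqref{eq:H}, the limit has no mutation within $R$.}
Call a mutation \emph{inner} if both its types are in $R$, and a \emph{founding} if it is from $A$ to $R$. Suppose that a charged shape $\sigma$ has $N^{\rm in}\ge1$ inner mutations. Each founding is followed by an absorption, so there are $r-\|\f\|$ mergers and foundings in total. Thus
\begin{equation}\label{eq:wn}
w_n(\sigma)\asymp n^{-(r-\|\f\|)-N^{\rm in}}\prod_{\text{foundings}}x_i ,
\end{equation}
where $i$ is the parental type of the founding.

View $\sigma$ as a forest with $r$ leaves. Each tree has at its top either a surviving lineage or a founding. Its \emph{crown} is the part below the top that can be reached without crossing an inner mutation. A crown has a single type in $R$, and its lower ends are leaves or inner mutations. Let $N\ge1$ be the total number of inner mutations at the lower ends of crowns. Construct a shape $\sigma'$ in three stages.
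\begin{enumerate}
\item Perform all transitions of $\sigma$ that lie strictly below these $N$ mutations.
\item In each surviving crown, merge its leaves, if any, into one lineage. If a founded crown of type $j$ has leaves, then $\alpha_j>0$ by \eqref{eq:H}. Remove each of those leaves by a founding of its own, from a type $i$ with $y_iP_{ij}>0$, followed by absorption.
\item Perform the $N$ mutations, and merge what remains of each crown. For each founded crown that still has a lineage, perform its original founding and absorption.
\end{enumerate}
The shape $\sigma'$ has the same $\f$ and the same inner mutations as $\sigma$. Its foundings are some of the old ones, together with new ones for which $x_i\asymp1$. Formula \eqref{eq:wn} applies to both shapes, so $\liminf_nw_n(\sigma')/w_n(\sigma)>0$.

Let $l$ be the first transition of stage 3. Then $\rho_l\le N+\|\f\|$. There remain $N$ inner mutations and $\rho_l-\|\f\|$ mergers and foundings. Hence $\lambda_l(\sigma')=\rho_l-\|\f\|-N\le0$, which contradicts \eqref{eq:star}.

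\medskip\noindent\emph{Step 4: identification of the limit.}
Call a shape \emph{simple} if it has no inner mutation, its lineages with type in $A$ are only absorbed, and $\f$ is supported in $R_0$. The limit path is almost surely simple. By \eqref{eq:H}, lineages with type in $R_0$ can then only merge, so the corresponding columns of $\M$ are zero.

Fix a value of $\f$ that has positive probability. For simple shapes with this $\f$, the numbers $n^{r-\|\f\|}w_n(\sigma)$ converge to limits $w(\sigma)$. These are not all zero, because foundings can be chosen from types with $y_i>0$. In \eqref{eq:dens}, let $n\to\infty$ and then $T\to\infty$. We find that, given $\f$, the limit path is independent of the base mutations and has density proportional to $w(\sigma)e^{-\sum_l\lambda_l(s_l-s_{l-1})}$.

This density factorises over the sampled types in $R$. Consider a type $j$ with $\alpha_j>0$. After integrating over its absorption time, a founding from $i$ at time $s$ contributes
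\[
\theta P_{ij}e^s\int_s^\infty2y_ie^{-2(s'-s)}\,ds'=\theta P_{ij}y_ie^s .
\]
Let $t_{r_j}<\dots<t_1$ be such that the number of lineages of type $j$ falls from $l$ to $l-1$ at time $t_l$. The total length of these lineages is $\sum_lt_l$. Summing over the choice of lineages, the factor for type $j$ becomes a product over $l$. Its $l$-th term is $l(l-1)e^{-t_l}$ for a merger, and $l\,\theta P_{ij}y_ie^{-t_l}$ for a founding from $i$.

So the $t_l$ are the order statistics of $r_j$ standard exponential variables. Independently, the event at $t_l$ is a mutation from $i$ with probability $\theta P_{ij}y_i/(l-1+\alpha_j)$. This law depends neither on $\f$ nor on the subsequence. The time change $s\mapsto1-e^{-s}$ turns the exponential times into uniform ones, and sufficiency is proved.

\medskip\noindent\emph{Step 5: necessity.}
Suppose that \eqref{eq:H} fails at the type $j$. Let $p(\n)$ be the probability of a mutation to $j$ in the first $\lfloor tn\rfloor$ steps.

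First choose $\y^L\to\y$ in the simplex, positive on $A$ and zero on $R$. The profile $(\y^L,\rr)$ satisfies \eqref{eq:H}, and $\alpha_j(\y^L)>0$. By sufficiency, $p(\n)$ has a limit of at least $t^{r_j}$ along samples with this profile.

Next, obtain $\rr^L$ from $\rr$ by replacing $r_i$ by $L$ for each $i\in A$ with $y_i=0$. The profile $(\y,\rr^L)$ satisfies \eqref{eq:H}, and $\alpha_j(\y)=0$. So $p(\n)\to0$ along samples with this profile.

Letting $L\to\infty$ diagonally in each family gives two sequences with profile $(\y,\rr)$. Along one, $\liminf p(\n)\ge t^{r_j}$, and along the other, $p(\n)\to0$. The interlaced sequence has no weak limit. Theorem \ref{thm:weak} is proved.

\subsection{Proof of Corollary \ref{cor}}\label{ss:cor}

(i) Take $m=n-\lfloor tn\rfloor$ in Theorem \ref{thm:poi}(ii). The increment of $\M$ on $((l-1)/n,l/n]$ has the law of the Poisson entry at level $n+1-l$. Call an array good if its mutations lie at distinct levels $k_1>\dots>k_p>m+p$. The Poisson array is good with probability $1-O_t(1/n)$.

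If $\Xi_m$ is good, its $i$-th mutation occurs at step $n+1-(k_i-i+1)$. The shift $k_i\mapsto k_i-i+1$ is injective on good arrays. It does not decrease their Poisson probabilities, since the means decrease with the level. So it changes the Poisson law by $O_t(1/n)$ in total variation, and (i) follows.

(ii) For fixed $P$, \eqref{eq:N} shows that the mean number of mutations at levels up to $m$ is $O(\log m)$, uniformly in the sample. The levels up to $k_0$ contribute $O(1)$, as they form a finite absorbing chain. Taking $m=n$ and using Theorem \ref{thm:poi}(i), we may replace $\kc(l)$ by $\U_{n-l}$ with a uniform error that is $o(\sqrt n)$ in probability.

Realise the urn by giving the balls independent uniform removal times. Let $F_j$ be the empirical distribution function for type $j$, and let $F=\sum_jx_jF_j$. At time $s$, the content $\U$ satisfies $U_j-x_j\|\U\|=n_j(F(s)-F_j(s))$. By Donsker's theorem for empirical processes \cite{B}, this divided by $\sqrt n$ converges to $y_j\sum_i\sqrt{y_i}B_i-\sqrt{y_j}B_j$, with independent standard Brownian bridges $B_i$. This process has the stated covariance. The fraction $F(s)$ of balls drawn tends to $s$ uniformly, so (ii) follows.

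(iii) The samples are eventually $\delta$-regular for some $\delta>0$. Let $m\to\infty$ with $m=o(\sqrt{\log n_j})$ for all $j$. The levels up to $m$ are then negligible in both models. By Theorem \ref{thm:urn}(i), it suffices to treat the urn, run until it is empty.

There the columns of the total count are independent. Column $j$ is a sum of $n_j$ independent vectors, of which the $l$-th equals $\e_i$ with probability $\theta P_{ij}x_i/(l-1+\alpha_j(\x))$ and is zero otherwise. The means and variances are $\theta P_{ij}x_i\log n_j+O(1)$, and the covariances are $O(1)$. The Lindeberg central limit theorem proves (iii). \qed

\appendix
\section{Appendix: the operator identities}\label{app}

We prove Lemma \ref{lem:id}. On polynomials in $X_1,\dots,X_d$, define
\[
D=\sum_iX_i\partial_i,\quad L_0=\sum_iX_i\partial_i^2-D(D-1),\quad B=\sum_ib_i\partial_i,\quad L=L_0+B,\quad S_j=X_j(\partial_j-D).
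\]
The recursion \eqref{eq:rec} says that $\E[Lf]=0$ for monomials $f$, and hence for all polynomials. If $F(\h)=\Psi(\X^\h)/q(\h)$ for a linear functional $\Psi$, then by \eqref{eq:rec}
\[
\G F=\frac{\Psi(L\X^\h)}{q(\h)},\qquad\A_jF=\frac{\Psi\big((L+\partial_j-D+1)\X^\h\big)}{q(\h)} .
\]
The functions $g_j$ and $\pi_i$ are of this form, with $\Psi(f)=\E[S_jf]$ and $\Psi(f)=\E[X_if]$.

The key identity is
\[
S_j(L_0+\partial_j-D+1)=L_0(S_j+X_j).
\]
It holds because both sides map $\X^\h$ to
\begin{multline*}
h_j\sum_ih_i(h_i-1)\X^{\h-\e_i}-(k-1)\sum_{i\ne j}h_i(h_i-1)\X^{\h-\e_i+\e_j}\\
-(k-1)h_j(h_j+k+1)\X^\h+k(k^2-1)\X^{\h+\e_j}.
\end{multline*}
Since $B$ commutes with $D$, we also have $S_jB-BS_j=X_j\sum_i\Gamma_{ji}\partial_i-b_j(\partial_j-D)$. Using $\E[L_0\,\cdot\,]=-\E[B\,\cdot\,]$, we obtain
\begin{align*}
\E[S_j(L+\partial_j-D+1)f]&=\E[(S_jB-BS_j)f-B(X_jf)]\\
&=\E\Big[X_j\sum_i(\Gamma_{ji}-b_i)\partial_if-b_j(\partial_j-D+1)f\Big].
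\end{align*}
As $\sum_i(\Gamma_{ji}-b_i)=0$, we may replace $\partial_i$ by $\partial_i-D$ in the sum. Since $(\partial_i-D)\X^\h=\zeta_i\X^\h$, this is the first identity in \eqref{eq:id}.

Next, $L(X_if)=X_iLf+2S_if+b_if$ gives $\G\pi_i=-(g_i+u_i)$. Hence
\[
\A_j\pi_i=-(g_i+u_i)+\av{X_i(\zeta_j+1)} .
\]
For $i=j$ this is the third identity, because $\av{X_j\zeta_j}=g_j$. Multiplying by $\Gamma_{ij}$, summing over $i$ and adding the first identity gives the second.

Finally, using $\sum_i(\Gamma_{ji}-b_i)=0$ again,
\[
\beta_j=\sum_i\mu_{ji}-\theta h_j+\theta k\pi_j-\theta\sum_{i,l}P_{li}h_i\frac{q(\h+\e_j-\e_i+\e_l)}{q(\h)} .
\]
The subtracted term lies between $0$ and $\pi_j\,\mu(\h+\e_j)\le C(h_j+1)$, which gives the bound on $\beta_j$. Moreover,
\[
\av{b_j(\zeta_j+1)}=\sum_i\mu_{ij}-\theta h_j-(k-1)\av{b_j}=O(k).
\]
Hence $|\A_jg_j|\le Ck$. \qed

\begin{thebibliography}{99}

\bibitem{ABT} R.~Arratia, A.~D. Barbour and S.~Tavar\'e. Poisson process approximations for the Ewens sampling formula. \emph{Annals of Applied Probability}, 2:519--535, 1992.

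\bibitem{B} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{DG} M.~De~Iorio and R.~C. Griffiths. Importance sampling on coalescent histories. I. \emph{Advances in Applied Probability}, 36:417--433, 2004.

\bibitem{EM} C.~L. Epstein and R.~Mazzeo. Harnack inequalities and heat-kernel estimates for degenerate diffusion operators arising in population biology. arXiv:1406.1426.

\bibitem{FW} W.-T.~L. Fan and J.~Wakeley. Latent mutations in the ancestries of alleles under selection. arXiv:2306.08142.

\bibitem{FH22} M.~Favero and H.~Hult. Asymptotic behaviour of sampling and transition probabilities in coalescent models under selection and parent dependent mutations. \emph{Electronic Communications in Probability}, 27:1--13, 2022.

\bibitem{FH} M.~Favero and H.~Hult. Weak convergence of the scaled jump chain and number of mutations of the Kingman coalescent. \emph{Electronic Journal of Probability}, 29:1--22, 2024. arXiv:2011.06908.

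\bibitem{FK} M.~Favero and J.~Koskela. Large-sample analysis of cost functionals for inference under the coalescent. arXiv:2412.06004.

\bibitem{GT} R.~C. Griffiths and S.~Tavar\'e. Simulating probability distributions in the coalescent. \emph{Theoretical Population Biology}, 46:131--159, 1994.

\bibitem{K} J.~F.~C. Kingman. The coalescent. \emph{Stochastic Processes and their Applications}, 13:235--248, 1982.

\bibitem{Sh} T.~Shiga. Diffusion processes in population genetics. \emph{Journal of Mathematics of Kyoto University}, 21:133--151, 1981.

\bibitem{SD} M.~Stephens and P.~Donnelly. Inference in molecular population genetics. \emph{Journal of the Royal Statistical Society, Series B}, 62:605--635, 2000.

\bibitem{WFKS} J.~Wakeley, W.-T.~L. Fan, E.~Koch and S.~Sunyaev. Recurrent mutation in the ancestry of a rare variant. \emph{Genetics}, 224:iyad049, 2023.

\end{thebibliography}
\end{document}
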